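# The Limits of Conditional Mean Dependence Testing in High Dimension under Arbitrary Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many observations are needed to detect that the mean of a bounded response depends on many covariates whose joint distribution is unknown and unrestricted. For every bounded kernel, we bound the minimax separation against its unit ball from above and below in terms of one sequence of widths. The upper bound is attained by a wild bootstrap test that stratifies the data by leverage and has exact finite-sample level. For smooth interactions of order $k$ among $p$ covariates, the bounds give the minimax rate jointly in $n$ and $p$. Vanishing signals can be detected if and only if $n\gg p^{2k/3}$, compared with $n\gg p^{k/2}$ when the design distribution is known. One test attains these rates for all orders simultaneously. The threshold $p^{2/3}$ also holds in the Gaussian linear model.

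## 1. Introduction

A basic question in regression is whether the covariates are of any use for the mean of the response. Given $n$ independent copies of $(X,Y)$, with $X=(x_1,\dots,x_p)^T$, this amounts to testing
$$H_0:\ \mathbb E[Y\mid X]=\mathbb E[Y]\quad\text{almost surely}.$$
In applications such as gene set analysis, $p$ may exceed $n$, the regression function need not be linear, and the covariates are dependent in an unknown way.

Zhong and Chen (2011) treated the linear model. Zhang, Yao and Shao (2018) posed the model-free problem and pointed out its difficulty when $p$ grows. They tested instead the weaker hypothesis that $\mathbb E[Y\mid x_j]$ is constant for each $j$, by summing the marginal martingale difference divergences (MDD) of Shao and Zhang (2014). Their theory restricts the dependence among the covariates, and they left higher-order effects as an open problem. Later work showed that statistics built on Euclidean distances see only low-order moments unless $n$ is large relative to $p$ [Zhu et al. (2020); Yan and Zhang (2023)]. Recent tests of $H_0$ include Chatterjee, Niu and Bhattacharya (2026) and Lee and Zhang (2026).

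This paper determines which departures from $H_0$ can be detected by any test when nothing is assumed about the law of $X$. We measure a departure by the variance of $Y$ that a function in the unit ball of a reproducing kernel Hilbert space can explain. Theorem 3.1 bounds the smallest detectable value, for each given kernel, in terms of the smallest eigenvalues of its Gram matrices. Theorem 4.1 evaluates the bounds for additive and interaction models. For the additive Sobolev class underlying the marginal MDD, the answer up to constants is as follows.

| Sample size | Known design | Unknown design |
|---|---|---|
| $n\le p^{1/2}$ | $1$ | $1$ |
| $p^{1/2}\le n\le p^{2/3}$ | $(\sqrt p/n)^{4/5}$ | $1$ |
| $p^{2/3}\le n\le p$ | $(\sqrt p/n)^{4/5}$ | $p^{1/2}/n^{3/4}$ |
| $p\le n\le p^{7/4}$ | $(\sqrt p/n)^{4/5}$ | $p^{3/4}/n$ |
| $n\ge p^{7/4}$ | $(\sqrt p/n)^{4/5}$ | $(\sqrt p/n)^{4/5}$ |

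Unknown dependence thus has a polynomial cost. Even so, testing needs far fewer than $p$ observations, whereas the marginal MDD test can fail whenever $n=o(p)$.

Three lines of earlier work are closest to ours. The first concerns detection with known or independent designs, or in white noise; see Ingster, Tsybakov and Verzelen (2010), Gayraud and Ingster (2012) and Kotekal and Gao (2023). Kong and Valiant (2018) studied the explained variance in linear models with unknown covariance. They showed that order $p$ observations are needed when neither the covariance nor the coefficients are constrained.

The second concerns regularized kernel tests [Harchaoui, Bach and Moulines (2007); Balasubramanian, Li and Yuan (2021)]. Hagrass, Sriperumbudur and Li (2024) proved that such two-sample tests are minimax optimal under source and eigenvalue decay conditions; see also Hagrass and Sriperumbudur (2026). There the bound on the kernel and the radius of the ball are constants. In that regime an unknown design costs nothing (Remark 3.1), but in high dimension their product diverges. We use the same ridge preconditioning and sample splitting.

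The third concerns testing whether two discrete distributions are equal, where the exponent $2/3$ is well known [Batu et al. (2013); Valiant (2011); Chan et al. (2014)]. Diakonikolas and Kane (2016) obtained the rates in Hellinger distance, which correspond to the kernel $\mathbf 1\{x=x'\}$. Our general lower bound transplants the heavy and light atoms of this literature, and Lemma A.3 is an operator version of its flattening argument.

The main new step is the upper bound for an arbitrary kernel. Restricted invertibility shows that a sample can contain only few points of high leverage at each scale. Treating these scales separately then removes all conditions on the design, on eigenfunctions and on covariance estimation.

Section 2 constructs the test. Section 3 gives the general minimax bounds, and Section 4 applies them in high dimension. Section 5 concludes. Longer proofs are in the technical appendix.

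## 2. Conditional mean dependence testing under arbitrary design

Let $P$ be the law of $(X,Y)$, where $X$ takes values in a measurable space $\mathcal X$ and $Y\in[0,1]$. Some restriction on the tails of $Y$ is unavoidable, by the argument of Bahadur and Savage (1956). Fix error probabilities $\alpha,\delta>0$ with $\alpha+\delta<1$. Unless stated otherwise, positive constants $c,C$ depend only on $(\alpha,\delta)$. We assume $n\ge8$.

### 2.1. Signal strength and widths

Let $K$ be a bounded measurable positive semidefinite kernel on $\mathcal X$, with separable reproducing kernel Hilbert space $(\mathcal H,\|\cdot\|)$ and feature map $\phi(x)=K(x,\cdot)$. Define
$$\Delta(P)=\sup_{\|f\|\le1}\{\operatorname{var}(Y)-\operatorname{var}(Y-f(X))\}.$$
This definition assumes no model. It gives $\Delta(P)=0$ under $H_0$, and $\Delta(P)=\operatorname{var}(\mathbb E[Y\mid X])$ if the regression function lies in the unit ball up to a constant. A ball of radius $R$ corresponds to the kernel $R^2K$. By concavity, this changes $\Delta$ by at most a factor $\max(R,1/R)$.

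The *minimax separation* $\rho_n^2$ is the infimum of all $r>0$ for which some test has both of the following properties:

- it rejects with probability at most $\alpha$ at every $P$ satisfying $H_0$;
- it rejects with probability at least $1-\delta$ at every $P$ with $\Delta(P)\ge r$.

Trivially, $\rho_n^2\le1/4$. Define the *widths* $a_m$ by
$$\nu_m=\sup_{u_1,\dots,u_m\in\mathcal X}\lambda_{\min}\big((K(u_i,u_j))_{i,j=1}^m\big),\qquad a_m=\sqrt{\nu_m/m}.$$
Both sequences are nonincreasing, by interlacing. On suitable $m$ points, the unit ball interpolates every pattern of values of size below $a_m$.

**Example 2.1.** Let $\mathcal X=[0,1]^p$, let $1\le k\le p$, and let $s>k/2$ be an integer. With $K_0$ the reproducing kernel of the Sobolev space $W^{s,2}([0,1]^k)$, put
$$K_{k,s}(x,x')=\sum_{J\subset\{1,\dots,p\},\,|J|=k}K_0(x_J,x_J').$$
The unit ball consists of the functions $\sum_Jf_J(x_J)$ with $\sum_J\|f_J\|_{W^{s,2}}^2\le1$. For $k=s=1$ this is, up to additive constants and equivalence of norms, the space of the kernel $\sum_j\min(x_j,x_j')$. For the latter kernel, $2\|\operatorname{cov}(Y,\phi(X))\|^2=\sum_jMDD(Y\mid x_j)^2$.

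**Proposition 2.1.** *Let $D=\binom pk$. The widths of $K_{k,s}$ satisfy, with constants depending only on $(k,s)$,*
$$a_m^2\asymp\min\{D/m,\ (D/m)^{2s/k}\}.$$

### 2.2. An exact wild bootstrap test

Given the data, draw independent $B_i\sim\text{Bernoulli}(Y_i)$, a device used for exact inference by Gossner and Schlag (2013). Let $N=\lfloor n/4\rfloor$ and
$$V_i=\phi(X_{2i-1})-\phi(X_{2i}),\qquad Z_i=B_{2i-1}-B_{2i},\qquad 1\le i\le2N.$$
Call $\mathcal T=(V_{N+1},\dots,V_{2N})$ the training sample. For a positive semidefinite kernel $h$ on $\mathcal H$, which may depend on $\mathcal T$, set
$$U=\sum_{1\le i\ne j\le N}Z_iZ_jh(V_i,V_j),\qquad U^*=\sum_{1\le i\ne j\le N}e_ie_jZ_iZ_jh(V_i,V_j),$$
where the $e_i$ are independent random signs. The test rejects when $\hat p=P^*(U^*\ge U)\le\alpha$, with $P^*$ the probability over the signs.

**Theorem 2.1.** *For every $h$, every $n$ and every $P$ satisfying $H_0$, the rejection probability is at most $\alpha$.*

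*Proof.* Under $H_0$, the $B_i$ are i.i.d. and independent of all covariates. Hence, given the covariates, the law of $(Z_1,\dots,Z_N)$ is invariant under sign changes, and $\hat p$ is a randomization $p$-value. ∎

The usual Monte Carlo $p$-value, which counts the observed statistic among the replicates, is valid for the same reason. Heteroscedasticity of any form is allowed.

### 2.3. Stratification by leverage

For $t>0$, define
$$S_t=tI+\sum_{i=N+1}^{2N}V_i\otimes V_i,\qquad g_t(v,v')=\langle v,S_t^{-1}v'\rangle.$$
The Woodbury identity computes $g_t$ from the Gram matrix in $O(n^3)$ operations. The quantity $g_t(v,v)$ measures the leverage of $v$ relative to the training sample.

In this subsection, $\nu_m$ may be replaced throughout by any nonincreasing upper bound. We can therefore assume $\nu_m>0$. Suppose that $a_2^2\ge\sqrt2/n$, and put
$$m_*=\max\{m\le n:a_m^2\ge\sqrt m/n\},\qquad \Xi=\sqrt{m_*}+\Big(\sum_{m=2}^{m_*}a_m^{4/3}\Big)^{3/4}.$$
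Let $M$ be the smallest power of two exceeding $m_*$, if this is at most $N$. Otherwise let $M$ be the largest power of two not exceeding $N$.

For $m\in\mathcal M=\{2,4,\dots,M\}$, let $t_m=48\nu_m$ and $\mathcal A_m=\{v:g_{t_m}(v,v)\le1\}$. These sets decrease in $m$. Define strata and ridge parameters by
$$\mathcal C_m=\mathcal A_m\setminus\mathcal A_{2m},\quad r_m=t_m\quad(m<M);\qquad \mathcal C_M=\mathcal A_M,\quad r_M=t_MN/M.$$
With $d_m=\Xi+r_m$ and $w_m=(d_m/m)^{1/3}$, our test uses
$$h(v,v')=\sum_{m\in\mathcal M}w_m\,\mathbf 1\{v,v'\in\mathcal C_m\}\,g_{r_m}(v,v').\tag{1}$$

**Theorem 2.2.** *The test based on (1) has power at least $1-\delta$ at every $P$ with $\Delta(P)\ge C\,\Xi/n$.*

The idea is that, for $m<M$, the stratum $\mathcal C_m$ is expected to contain only $O(m)$ observations, whatever the design. It therefore carries noise of order $\sqrt m$, and can hide a signal of order at most $a_mm^{3/4}/n$. Combining the strata produces the $\ell_{4/3}$ norm in $\Xi$.

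## 3. Minimax separation for a general kernel

For a sequence $a=(a_m)$, define
$$\Psi_n(a)=\sup_{m\ge2}\ \min\Big[a_m^2,\ \frac{\sqrt m}{n}\max\big\{1,\ a_m(m\wedge n)^{1/4}\big\}\Big].$$

**Theorem 3.1.** *For every bounded kernel with $a_2^2\ge\sqrt2/n$,*
$$c\,\Psi_n(a\wedge1)\ \le\ \rho_n^2\ \le\ C\,\Xi/n\ \le\ C'(\log n)^{3/4}\,\Psi_n(a).$$
*The lower bound needs no condition on $a_2$. It holds even if $Y$ is binary and the regression function lies in the unit ball up to a constant.*

The bounds agree up to $(\log n)^{3/4}$ whenever the supremum defining $\Psi_n(a)$ is attained, up to a constant, at an index with $a_m=O(1)$. This holds in all the models of Section 4.1, where the logarithm also disappears except in one boundary case.

For comparison, let $\rho_{n,0}^2$ be the minimax separation when the law of $X$ is given to the statistician, maximized over that law.

**Theorem 3.2.** *Under the same conditions, $\rho_{n,0}^2\asymp\sup_{m\ge2}\min\{1,\ a_m^2,\ \sqrt m/n\}$.*

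This is the familiar form of a nonparametric testing rate. The factor $a_m(m\wedge n)^{1/4}$ in $\Psi_n$ is therefore the cost of not knowing the design. It arises because points that are sampled about once each can mask a signal carried by rarer points.

**Remark 3.1.** If $\sup_xK(x,x)\le1$, then $a_m^2\le1/m$ and $\Xi\le C\sqrt{m_*}$. Hence $\rho_n^2\asymp\rho_{n,0}^2\asymp\sqrt{m_*}/n$ for every such kernel, with no condition on eigenvalues or eigenfunctions. The cost of an unknown design appears only when $K(x,x)$ is large. In Example 2.1, $K(x,x)\asymp p^k$.

## 4. High-dimensional models

### 4.1. Additive models and interactions

**Theorem 4.1.** *Let $K=K_{k,s}$, $D=\binom pk$ and $u=\min(s/k,3/4)$. If $s/k\ne3/4$, then uniformly in $n$ and $p\ge k$,*
$$\rho_n^2\asymp\min\bigg[1,\ \Big(\frac{\sqrt D}{n}\Big)^{\frac{4s}{4s+k}}+n^{-1/4}\min\Big\{\Big(\frac Dn\Big)^{1/2},\Big(\frac Dn\Big)^{u}\Big\}\bigg].$$
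*If $s/k=3/4$, the same holds up to a factor $(\log n)^{3/4}$ in the upper bound. In both cases,*
$$\rho_{n,0}^2\asymp\min\{1,(\sqrt D/n)^{4s/(4s+k)}\}.$$
*The constants depend only on $(k,s,\alpha,\delta)$.*

In particular, $\rho_n\to0$ if and only if $n/p^{2k/3}\to\infty$, while $\rho_{n,0}\to0$ if and only if $n/p^{k/2}\to\infty$. The table in Section 1 is the case $k=s=1$.

**Corollary 4.1.** *For each admissible pair $(k,s)$, run the test of Section 2.3 at level $\alpha2^{-k-s}$, using the upper bounds of Proposition 2.1. Reject if any of these tests rejects. The combined test has level $\alpha$ under every design. It attains the upper bound of Theorem 4.1 for all $(k,s)$ and all fixed radii simultaneously. For fixed $p$, it is consistent against every alternative to $H_0$.*

*Proof.* The first two claims follow from Bonferroni's inequality, since the constants may depend on $(k,s)$. For the last, take $k=p$. As $W^{s,2}([0,1]^p)$ is dense in $L^2(P_X)$, every alternative has $\Delta(P)>0$, while the separation tends to zero for each $\delta$. ∎

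**Remark 4.1.** Suppose $\mathbb E[Y\mid X]$ is a fixed nonconstant function of $x_1$, and $x_2=\dots=x_p$ is uniform and independent of $(x_1,Y)$. The sum of sample MDDs is then a term of order one plus $p-1$ copies of a null statistic of order $1/n$. If $n=o(p)$, the statistic of Zhang, Yao and Shao (2018) has the same limit law as when $x_1$ is deleted, so their test is not consistent. Our test is consistent once $n\gg p^{2/3}$.

**Remark 4.2.** The test also adapts to favourable designs. Let $k=s=1$ and $n\le p$, and use the bound $\nu_m\le Cp$. There is then a single stratum, and $h$ is a multiple of $g_t$ with $t\asymp p$. Let $\Sigma=\operatorname{cov}\phi(X)$. In the notation of Appendix A.1 and A.3, the kernel $g_t$ has $\tau\le2\|\Sigma\|_{HS}/t$ and, with high probability, $\theta\ge c\Delta^2/p$. So the test has power once $n\Delta^2\ge C\|\Sigma\|_{HS}$. For independent covariates $\|\Sigma\|_{HS}\le C\sqrt p$, and $n\gg\sqrt p$ suffices for a fixed signal.

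### 4.2. Gaussian design

The least favourable designs in Theorem 3.1 are discrete, but the exponent $2/3$ does not depend on this. Consider the linear model
$$Y=\beta_0+X^T\beta+\epsilon,\qquad X\sim N(\mu,\Sigma),\qquad\max_j\Sigma_{jj}\le1,$$
where $\epsilon$ is Gaussian and independent of $X$. All parameters are unknown, including the error variance.

**Theorem 4.2.** *There is a constant $A$ such that the following holds for $p\ge An$ and $R^2p\ge\sqrt n$. For testing $\beta=0$ against*
$$|\beta|^2\le R^2\operatorname{var}(Y),\qquad\beta^T\Sigma\beta\ge r\operatorname{var}(Y),$$
*the minimax value of $r$ is of order $\min\{1,\ R\sqrt p\,n^{-3/4}\}$.*

**Remark 4.3.** The gap between $a$ and $a\wedge1$ in Theorem 3.1 cannot be closed using widths alone. Compare the kernel $R^2p\,\mathbf 1\{x=x'\}$ on $p$ points with the kernel $R^2x^Tx'$ on the ball of radius $\sqrt p$ in $\mathbb R^p$. They have the same widths.

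For the first, $\Delta$ does not depend on $R\ge1$. Theorem 3.1 with $R=1$ then gives $\rho_n\to0$ once $n\gg p^{2/3}$. For the second, take $R=p^{1/4}$. In the lower bound of Appendix A.7, replace $Y$ by $\mathbf 1\{Y>0\}$ and project $X/2$ onto the ball. The projection has an effect only with probability $e^{-cn}$, so $\Delta$ stays bounded below. Hence $\rho_n^2\ge c$ for large $n\le p/A$.

## 5. Conclusion

We have shown that the global hypothesis of conditional mean independence can be tested at an exact level, and at the optimal rate for additive effects and interactions, with no assumption on the dependence among the covariates. The critical sample size for interactions of order $k$ is $p^{2k/3}$.

Several questions remain. For a general kernel, our bounds leave a logarithmic factor. They can also differ polynomially when the decisive widths are much larger than one, where Remark 4.3 shows that finer geometric information is needed. We have not optimized constants, and pairing, splitting and randomizing the response will cost power in small samples. Finally, it would be useful to have a corresponding theory for conditional quantiles and for testing one group of covariates given another.

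## Technical Appendix

Write $(V,Z)$ for a copy of $(V_1,Z_1)$ and $V'$ for a further copy of $V_1$, with these and $\mathcal T$ mutually independent.

### A.1. Power for a given kernel

**Lemma A.1.** *Let $(V_i,Z_i)_{i\le N}$ be i.i.d. with $|Z_i|\le1$. Let $h(v,v')=\langle\psi(v),\psi(v')\rangle$ be nonrandom, with $\mathbb E\|\psi(V)\|^2<\infty$. Put*
$$\theta=\|\mathbb E[Z\psi(V)]\|^2,\qquad\tau^2=\mathbb E\,h(V,V')^2.$$
*If $\theta>0$ and $N\theta\ge C\tau$, then $P(\hat p>\alpha)\le\delta/2$.*

*Proof.* Let $b=\mathbb E[Z\psi(V)]$, $\Gamma=\mathbb E[\psi(V)\otimes\psi(V)]$ and $\Lambda=N\theta/\tau$. Since $\|\Gamma\|_{HS}=\tau$, the first Hoeffding projection has variance at most $\langle b,\Gamma b\rangle\le\tau\theta$. Therefore
$$\mathbb EU=N(N-1)\theta\ge N\Lambda\tau/2,\qquad\operatorname{var}U\le2N^2\tau^2+4N^3\tau\theta=N^2\tau^2(2+4\Lambda).$$
By Chebyshev's inequality, $P(U\le N\Lambda\tau/4)\le16(2+4\Lambda)/\Lambda^2$.

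On $\{U>0\}$ we have $\hat p\le\mathbb E^*[U^{*2}]/U^2$, and $\mathbb E[U^{*2}]\le2N^2\tau^2$. Markov's inequality gives
$$P(\hat p>\alpha)\le\frac{16(2+4\Lambda)}{\Lambda^2}+\frac{32}{\alpha\Lambda^2}.\qquad∎$$

We will also use the following fact. If $\Delta(P)\ge\rho^2$, there is $f$ with $\|f\|\le1$ such that
$$\mathbb E[Z\langle f,V\rangle]=2\operatorname{cov}(Y,f(X))\ge\rho^2,\qquad\mathbb E\langle f,V\rangle^2=2\operatorname{var}f(X)\le2\rho^2.\tag{2}$$
Indeed, the concave continuous functional $2\operatorname{cov}(Y,f)-\operatorname{var}f$ attains its supremum on the unit ball. If the maximizer has variance $v\le\rho^2$, it satisfies (2). Otherwise multiply it by $\rho/\sqrt v$. Twice the covariance is then at least $\rho(\rho^2+v)/\sqrt v\ge\rho^2$.

### A.2. Leverage bounds

We use the restricted invertibility theorem of Bourgain and Tzafriri (1987), in the form proved by Spielman and Srivastava (2012) with their parameter $\epsilon=1/2$:

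*An $L\times L$ matrix $\mathbf H$ with $0\preceq\mathbf H\preceq I$ has a principal submatrix of order at least $\lfloor\operatorname{tr}\mathbf H/4\rfloor$ whose smallest eigenvalue is at least $\operatorname{tr}\mathbf H/(4L)$.*

For vectors $v_1,\dots,v_L\in\mathcal H$ with Gram matrix $\mathbf G$, define the hat matrix $\mathbf H(t)=\mathbf G(\mathbf G+tI)^{-1}$. Equivalently,
$$\mathbf H(t)_{ij}=\Big\langle v_i,\Big(tI+\sum_lv_l\otimes v_l\Big)^{-1}v_j\Big\rangle.$$
Call $v$ a *difference* if $v=\phi(u)-\phi(u')$ for some $u,u'\in\mathcal X$.

**Lemma A.2.** *Let $m\ge1$ and $t>0$.*

*(a) If $v_i=\phi(u_i)$ and $t\ge La_m^2$, then $\operatorname{tr}\mathbf H(t)\le4m$.*

*(b) If the $v_i$ are differences and $t\ge4La_m^2$, then $\operatorname{tr}\mathbf H(t)\le4m$.*

*(c) If the $v_i$ are differences and $t\ge48\nu_m$, then fewer than $12m$ diagonal entries of $\mathbf H(t)$ exceed $1/3$, whatever the value of $L$.*

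*Proof.* (a) Suppose the trace exceeds $4m$. Then some $m\times m$ principal submatrix of $\mathbf H(t)$ has smallest eigenvalue above $m/L$. Since $\mathbf G\succeq t\mathbf H(t)$, the corresponding submatrix of $\mathbf G$ has smallest eigenvalue above $tm/L\ge\nu_m$. This contradicts the definition of $\nu_m$.

(b) We have $\sum_iv_i\otimes v_i\preceq2\sum_u\phi(u)\otimes\phi(u)$, where $u$ runs over the $2L$ underlying points. By monotonicity of eigenvalues, $\operatorname{tr}\mathbf H(t)$ is at most the trace for these points at ridge $t/2\ge2La_m^2$. Now apply (a).

(c) Otherwise, keep $12m$ such vectors and delete the rest. Deletion can only increase the remaining diagonal entries, so the new trace exceeds $4m$. This contradicts (b), because $4(12m)a_m^2=48\nu_m$. ∎

The next lemma uses exchangeability of leverages, as in Forster and Warmuth (2002).

**Lemma A.3.** *Let $\mathbf H(t)$ be the hat matrix of the $N+2$ vectors $(V,V',\mathcal T)$. For any law of $V$ and any $t>0$,*
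$$\mathbb E\big[g_t(V,V')^2\,\mathbf 1\{g_t(V,V)\le1,\ g_t(V',V')\le1\}\big]\le16N^{-2}\,\mathbb E\operatorname{tr}\mathbf H(t).\tag{3}$$
*Moreover, in the setting of Section 2.3,*
$$P(V\notin\mathcal A_2)\le24/N,\qquad\mathbb E\big[g_{r_m}(V,V')^2\,\mathbf 1\{V,V'\in\mathcal C_m\}\big]\le768\,m/N^2\quad(m\in\mathcal M).\tag{4}$$

*Proof.* Let $\mathbf g$ be the $2\times2$ matrix of $g_t$ on $(V,V')$. By the Woodbury identity, the leading $2\times2$ block of $\mathbf H(t)$ is $\mathbf g(I+\mathbf g)^{-1}$. Thus $\mathbf H(t)_{12}=\mathbf g_{12}/\det(I+\mathbf g)$. On the event in (3), the determinant is at most $4$, so
$$|g_t(V,V')|\le4|\mathbf H(t)_{12}|.\tag{5}$$
Also $\sum_j\mathbf H(t)_{ij}^2\le\mathbf H(t)_{ii}\le1$. Averaging over the $(N+2)(N+1)$ exchangeable ordered pairs gives (3).

If $V\notin\mathcal A_2$, its diagonal entry in the hat matrix of $(V,\mathcal T)$ at ridge $t_2$ exceeds $1/2$. Lemma A.2(c) and exchangeability give the first bound in (4).

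For the second bound with $m=M$, note that $r_M\ge t_M$ and $r_M=48Na_M^2\ge4(N+2)a_M^2$. Hence (3) and Lemma A.2(b) give the bound $64M/N^2$.

Now let $m<M$ and $V,V'\in\mathcal C_m$. Then (5) holds at $t=t_m$. At $t=t_{2m}$ we have $\operatorname{tr}\mathbf g>2$, so
$$\operatorname{tr}\{\mathbf g(I+\mathbf g)^{-1}\}\ge\frac{\operatorname{tr}\mathbf g}{1+\operatorname{tr}\mathbf g}>\frac23.$$
Therefore the index $1$ or $2$ belongs to $\mathcal I=\{i:\mathbf H(t_{2m})_{ii}>1/3\}$. By Lemma A.2(c), $|\mathcal I|<24m$. By exchangeability, the expectation in (4) is at most
$$32\,\mathbb E\big[\mathbf H(t_m)_{12}^2\mathbf 1\{1\in\mathcal I\}\big]\le\frac{32}{N^2}\,\mathbb E\sum_{i\in\mathcal I}\sum_j\mathbf H(t_m)_{ij}^2\le\frac{768\,m}{N^2}.\qquad∎$$

### A.3. Proof of Theorem 2.2

**Step 1: the weights.** Put
$$Q=\sum_{m\in\mathcal M}d_m^{2/3}m^{1/3}=\sum_{m\in\mathcal M}w_m^2m=\sum_{m\in\mathcal M}d_m/w_m.$$
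We claim that $Q\le C\,\Xi^{4/3}$. Use $d_m^{2/3}\le\Xi^{2/3}+r_m^{2/3}$. Since $M\le2m_*$, we have $\Xi^{2/3}\sum_{m\in\mathcal M}m^{1/3}\le C\,\Xi^{4/3}$.

Every $m\in\mathcal M$ with $m<M$ satisfies $m\le m_*$, and
$$r_m^{2/3}m^{1/3}=48^{2/3}ma_m^{4/3}\le C\sum_{m/2<l\le m}a_l^{4/3}.$$
These terms sum to at most $C\,\Xi^{4/3}$.

The remaining term is $(48Na_M^2)^{2/3}M^{1/3}$. If $M>m_*$, then $Na_M^2\le\sqrt M$, and the term is at most $CM^{2/3}\le C\,\Xi^{4/3}$. If $M\le m_*$, then $N<2M$, and the term is at most $CMa_M^{4/3}\le C\,\Xi^{4/3}$. This proves the claim.

**Step 2: a good training sample.** Suppose $\Delta(P)\ge\rho^2=\Lambda\Xi/N$ with $\Lambda\ge1$, and take $f$ as in (2). The strata are disjoint, so (4) gives $\mathbb E\,h(V,V')^2\le768Q/N^2$. By Markov's inequality, there is a constant $C_1\ge1$ such that, with probability at least $1-\delta/2$ over $\mathcal T$,
$$\sum_{i>N}\langle f,V_i\rangle^2\le C_1N\rho^2,\qquad P(V\notin\mathcal A_2\mid\mathcal T)\le\frac{C_1}N,\qquad\tau^2:=\mathbb E[h(V,V')^2\mid\mathcal T]\le\frac{C_1Q}{N^2}.$$
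Fix such a $\mathcal T$.

**Step 3: the signal.** Let $b_m=\mathbb E[ZV\mathbf 1\{V\in\mathcal C_m\}\mid\mathcal T]$. The strata partition $\mathcal A_2$. By (2) and the Cauchy–Schwarz inequality,
$$\sum_m\langle f,b_m\rangle\ge\rho^2-(2C_1\rho^2/N)^{1/2}\ge\rho^2/2$$
once $\Lambda\ge8C_1$. Furthermore, $\langle f,S_{r_m}f\rangle\le C_1\Lambda\Xi+r_m\le C_1\Lambda d_m$. Two more applications of Cauchy–Schwarz give
$$\theta=\sum_mw_m\langle b_m,S_{r_m}^{-1}b_m\rangle\ge\sum_m\frac{w_m\langle f,b_m\rangle^2}{C_1\Lambda d_m}\ge\frac{\rho^4}{4C_1\Lambda Q}.$$
By Step 1,
$$\frac{N\theta}{\tau}\ge\frac{\Lambda\,\Xi^2}{4(C_1Q)^{3/2}}\ge c\Lambda.$$
For a large constant $\Lambda$, Lemma A.1 applies conditionally on $\mathcal T$ and completes the proof. ∎

### A.4. Proof of Theorem 3.1

The middle inequality follows from Theorems 2.1 and 2.2. If some widths vanish, use $\nu_m+\varepsilon$ and let $\varepsilon\downarrow0$.

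For $2\le m\le m_*$ we have $a_m^2\ge\sqrt m/n$, and hence $a_m\ge m^{3/4}/n$. It follows that $n\Psi_n(a)\ge\max(\sqrt m,\,a_mm^{3/4})$. Summing $a_m^{4/3}\le(n\Psi_n(a))^{4/3}/m$ gives the last inequality.

It remains to prove the lower bound. Fix $m\ge2$ with $\bar a=a_m\wedge1>0$. Choose $u_1,\dots,u_m$ whose Gram matrix has smallest eigenvalue at least $\nu_m/2$. Any values bounded by $\bar a/2$ at these points are interpolated by some $f$ with $\|f\|\le1$. Let $\eta=(1-\alpha-\delta)/6$ and $A=4/\eta$.

**The priors.** Take parameters $q\in[0,\eta(m\wedge n)/m]$, $\lambda\in(0,n/m]$ and $\varepsilon\in(0,\bar a]$. Give $u_m$ intensity $An$. Independently for each $i<m$, make $u_i$ *heavy*, with intensity $1$, with probability $q$. Otherwise make it *light*, with intensity $\lambda$. The law of $X$ is proportional to the intensities, and $Y$ is binary.

Under the null, $\mathbb E[Y\mid X]=1/2$. Under the alternative, the mean at each light point $u_i$ is changed to $(1+\varepsilon\varsigma_i)/2$, where the $\varsigma_i$ are independent random signs.

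By Markov's inequality, with probability at least $1-3\eta$ there are at most $\min\{n,(m-1)/2\}$ heavy points. On this event the total intensity is at most $(A+2)n$. The probability $\pi$ of the light points then satisfies $cm\lambda/n\le\pi\le1/2$. Thus
$$\Delta(P)=\operatorname{var}(\mathbb E[Y\mid X])\ge\pi(1-\pi)\varepsilon^2/4\ge c\,\varepsilon^2m\lambda/n.\tag{6}$$

**Poisson sampling.** Observe a Poisson number of labels at each point, with mean equal to its intensity. There are at least $n$ observations with probability at least $1-\eta$, because of $u_m$. In that case, the first $n$ in a random order form an i.i.d. sample from $P$.

Suppose a test had level $\alpha$ and power $1-\delta$ at the separation in (6). Apply it to these $n$ observations, accepting if there are fewer. Its average rejection probability would be at most $\alpha$ under the null prior and at least $1-\delta-4\eta$ under the alternative prior. This is impossible if the two mixture laws have total variation distance at most $\eta$.

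Both mixtures are products over the points. Let $\chi^2$ be their chi-square divergence at one point $u_i$ with $i<m$. It suffices to show $m\chi^2\le\eta^2$, since the total variation distance is at most $\frac12(e^{m\chi^2}-1)^{1/2}$.

**The divergence.** At a light point with $j$ observations, the chi-square divergence between the laws of the labels is
$$\chi_j^2=\tfrac12\{(1+\varepsilon^2)^j+(1-\varepsilon^2)^j\}-1.$$
Bound the null mixture from below by its light component. This gives
$$\chi^2\le\sum_j\frac{e^{-\lambda}\lambda^j}{j!}\chi_j^2=\cosh(\lambda\varepsilon^2)-1.\tag{7}$$
Bounding it by its heavy component instead gives, for $q>0$ and $\lambda\le1$,
$$\chi^2\le\frac1q\sum_j\frac{e^{1-2\lambda}\lambda^{2j}}{j!}\chi_j^2=\frac{e^{(1-\lambda)^2}}q\{\cosh(\lambda^2\varepsilon^2)-1\}\le\frac{e\lambda^4\varepsilon^4}q.\tag{8}$$

**Two choices of parameters.** First take $q=0$, $\lambda=n/m$ and $\varepsilon^2=\min(\bar a^2,\eta\sqrt m/n)$. By (7), $m\chi^2\le m\lambda^2\varepsilon^4\le\eta^2$. Hence (6) yields
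$$\rho_n^2\ge c\min(\bar a^2,\sqrt m/n).\tag{9}$$

Next, if $\bar a(m\wedge n)^{1/4}>1$, take
$$q=\frac{\eta(m\wedge n)}m,\qquad\varepsilon=\bar a,\qquad\lambda=\min\Big\{\frac nm,\ \frac{\eta(m\wedge n)^{1/4}}{\bar a\sqrt m}\Big\}.$$
Then $\lambda\le1$, and (8) gives $m\chi^2\le e\eta^3\le\eta^2$. Hence
$$\rho_n^2\ge c\min\{\bar a^2,\ \bar a\sqrt m\,(m\wedge n)^{1/4}/n\}.$$
Combining this with (9) and taking the supremum over $m$ finishes the proof. ∎

### A.5. Proof of Theorem 3.2

The design used for (9) is nonrandom, so (9) also bounds $\rho_{n,0}^2$ from below.

For the upper bound, let $m\ge3$ be the first index with $a_m^2<\mu:=\sqrt m/n$. Let $\Sigma=\operatorname{cov}\phi(X)$. Apply Lemma A.2(a) to $L$ i.i.d. points with $t=L\mu$, and let $L\to\infty$. Since $\Sigma\preceq\mathbb E[\phi(X)\otimes\phi(X)]$, we obtain $\operatorname{tr}\{\Sigma(\Sigma+\mu I)^{-1}\}\le4m$.

Use the kernel $h(v,v')=\langle v,(\Sigma+\mu I)^{-1}v'\rangle$. Then $\tau^2\le16m$. If $\Delta(P)\ge\rho^2$, then (2) gives $\theta\ge\rho^4/(\rho^2+\mu)$. By Lemma A.1, $\rho^2=C\mu$ suffices. Finally, $\mu\le2\min(a_{m-1}^2,\sqrt{m-1}/n)$, and $\rho_{n,0}^2\le1/4$. ∎

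### A.6. Proofs of Proposition 2.1 and Theorem 4.1

Here constants may depend on $(k,s)$. Write $\sigma=s/k>1/2$.

**Upper bound on the widths.** Always $\nu_m\le\sup_xK(x,x)\le CD$. Divide $[0,1]^k$ into $\ell^k$ congruent cubes. Let $F\subset W^{s,2}$ consist of the functions that are $L^2$-orthogonal, on each cube, to all polynomials of degree below $s$. This subspace has codimension at most $C\ell^k$. The Bramble–Hilbert lemma and Sobolev embedding [Brenner and Scott (2008), Chapter 4] give $\|f\|_\infty\le C\ell^{k/2-s}\|f\|_{W^{s,2}}$ on $F$.

Thus $K_0$ is the sum of a kernel of rank at most $C\ell^k$ and a kernel with diagonal at most $C\ell^{k-2s}$. Every $m\times m$ Gram matrix of $K_{k,s}$ is therefore a sum of two positive semidefinite matrices. The first has rank at most $C_1D\ell^k$, and the second has trace at most $CmD\ell^{k-2s}$.

If $m\ge2C_1D$, take the largest $\ell$ with $C_1D\ell^k\le m/2$. Restricting to the null space of the first matrix gives
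$$\nu_m\le CD\ell^{k-2s}\le CD(D/m)^{2\sigma-1}.$$

**Lower bound on the widths.** Take a smooth $\varphi$ supported in $(0,1)$, with $\varphi(1/4)=1$ and $\varphi(3/4)=-1$. Let $X$ be uniform on the grid $T^p$, where
$$T=\{(b+\tfrac14)/\ell,\ (b+\tfrac34)/\ell:\ 0\le b<\ell\}.$$
Consider the $D\ell^k$ functions $\prod_{j\in J}\varphi(\ell x_j-b_j)$, with $|J|=k$ and $0\le b_j<\ell$. They are orthogonal in $L^2(P_X)$, each with second moment $\ell^{-k}$. For fixed $J$ they have disjoint supports and squared Sobolev norms at most $C\ell^{2s-k}$. On their span, therefore, $\mathbb Ef(X)^2\ge\mu\|f\|^2$ with $\mu=c\ell^{-2s}$.

The Gram matrix of the $L=|T|^p$ grid points thus has at least $D\ell^k$ eigenvalues not smaller than $L\mu$. Hence $\operatorname{tr}\mathbf H(L\mu)\ge D\ell^k/2$. By Lemma A.2(a), $a_m^2>\mu$ whenever $D\ell^k>8m$.

For $m\ge D$, the smallest such $\ell$ gives $a_m^2\ge c(D/m)^{2\sigma}$. For $m<D$, use $\nu_m\ge\nu_D\ge cD$. This proves Proposition 2.1.

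**Upper bound on the rate.** Use the upper bounds on the widths, with the constant large enough that $m_*\ge2$. Define $m_0$ by $(D/m_0)^{2\sigma}=\sqrt{m_0}/n$. Then
$$\sqrt{m_0}/n=(\sqrt D/n)^{4s/(4s+k)},\qquad m_*\le Cm_0.$$
Summing the widths gives
$$\sum_{m\le n}a_m^{4/3}\le C\begin{cases}D^{2/3}n^{1/3},&n\le D,\\ D,&n>D,\ \sigma>3/4,\\ D\log n,&n>D,\ \sigma=3/4,\\ n(D/n)^{4\sigma/3},&n>D,\ \sigma<3/4.\end{cases}$$
The upper bound now follows from Theorem 2.2.

**Lower bound on the rate.** We evaluate $\Psi_n(a\wedge1)$ at three indices.

The index $m=D\vee2$ gives $c\min\{1,\sqrt D\,(D\wedge n)^{1/4}/n\}$. This is the second term of the rate, truncated at one, unless $n>D$ and $\sigma<3/4$. It is of order one if $n\le\sqrt D$.

If $n>\sqrt D$, then $m_0>D$, and the index $m=\lceil m_0\rceil$ gives $c\sqrt{m_0}/n$. This is the first term.

Finally, let $n>D$ and $\sigma<3/4$, and put $y=(D/n)^\sigma$. If $y\ge n^{-1/4}$, the index $m=n$ gives $cyn^{-1/4}$, as required. Otherwise $m_0<n$. Since $(D/m)^\sigma m^{1/4}$ decreases in $m$,
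$$yn^{-1/4}\le n^{-1/2}(D/m_0)^\sigma m_0^{1/4}=\sqrt{m_0}/n,$$
so the second term is dominated by the first.

The rate for known designs follows from Theorem 3.2 with the same $m_0$. Its condition on $a_2$ can fail only for bounded $n$, in which case the claimed rate is of order one. ∎

### A.7. Proof of Theorem 4.2

**Upper bound.** Use Section 2.2 with $V_i=X_{2i-1}-X_{2i}$, $Z_i=\operatorname{sign}(Y_{2i-1}-Y_{2i})$ and $h=g_t$, where $t=144p$. The level is exact, as in Theorem 2.1.

Given $\mathcal T$, Markov's inequality gives $P(g_t(V,V)>1\mid\mathcal T)\le2p/t=1/72$. The variable $g_t(V,V')$ is a bilinear form in independent centered Gaussian vectors, so its conditional fourth moment is at most $9\tau^4$. By Cauchy–Schwarz, the complement of the event in (3) contributes at most $\tau^2/2$ to $\tau^2$. Since $\operatorname{tr}\mathbf H(t)\le N+2$, inequality (3) gives $\mathbb E\tau^2\le C/N$.

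Normalize $\operatorname{var}Y=1$ and write $r=\beta^T\Sigma\beta$. Then
$$\mathbb E[Z\beta^TV]=2r/\sqrt\pi,\qquad\mathbb E[\beta^TS_t\beta]\le2Nr+144pR^2.$$
With probability at least $1-\delta/2$, we therefore have $\theta\ge cr^2/(Nr+pR^2)$ and $\tau\le C/\sqrt N$. Lemma A.1 applies once $r\ge C(n^{-1/2}+R\sqrt p\,n^{-3/4})$. The second term dominates, because $R^2p\ge\sqrt n$.

**Lower bound.** Let $A\ge4$ be an integer, $d=An$ and $q=\lfloor p/d\rfloor\ge p/(2An)$. Let $X$ consist of $q$ copies of a vector $\xi\in\mathbb R^d$, padded with zeros. Put
$$r=c_0\min\{1,R\sqrt p\,n^{-3/4}\},\qquad\omega=\frac r{qR^2},\qquad\gamma=\sqrt{r\omega},$$
where $c_0\le1/(2A)$. Then $\omega\le1$ and $n\gamma^2\le2Ac_0^2\sqrt n$.

Under the null, $(Y,\xi)\sim N(0,I_{d+1})$. Under the alternative, draw $v$ uniformly from the unit sphere of the $\xi$-coordinates, and let the covariance be $I+\Omega_v$, with
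$$\Omega_v=\gamma(e_0v^T+ve_0^T)-(1-\omega)vv^T.$$
Here $e_0$ is the $Y$-direction. All variances are at most one, and $\mathbb E[Y\mid X]=(\gamma/\omega)v^T\xi$ has variance $r$. Spreading the coefficient equally over the copies gives $|\beta|^2=r/(q\omega)=R^2$. So these laws belong to the alternative.

Since $0\prec I+\Omega_v\prec2I$, the likelihood ratio $\mathcal L$ of the mixture satisfies
$$\mathbb E_0\mathcal L^2=\mathbb E_{v,v'}\det(I-\Omega_v\Omega_{v'})^{-n/2}.$$
Let $z=v^Tv'$. A $2\times2$ calculation shows that the determinant equals $(1-u_+z)(1-u_-z)$, where $u_\pm=\gamma^2\pm(1-\omega)\in[-1,1]$. For $|u|\le1$,
$$(1-uz)e^{uz}\ge1-u^2z^2\ge1-z^2.$$
Hence $\mathbb E_0\mathcal L^2\le\mathbb E[(1-z^2)^{-n}e^{n\gamma^2z}]$.

The density of $z$ is $(1-z^2)^{(d-3)/2}/b_d$ on $(-1,1)$, and the normalizing constants satisfy $b_{d-2}/b_d=1+1/(d-3)$. Absorbing $(1-z^2)^{-n}$ into the density replaces $d$ by $d-2n$. A coordinate of a uniform unit vector in $\mathbb R^j$ has moment generating function at most $e^{x^2/(2j)}$. Therefore
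$$\mathbb E_0\mathcal L^2\le\exp\Big\{\frac n{d-2n-1}+\frac{n^2\gamma^4}{2(d-2n)}\Big\}\le\exp\Big\{\frac1{A-3}+\frac{2A^2c_0^4}{A-2}\Big\}.$$
Choose $A$ large and then $c_0$ small. The total variation distance is then below $1-\alpha-\delta$, which proves the lower bound. ∎
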